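\documentclass{llncs}

\usepackage{amssymb}
\usepackage{amsmath}

\newcommand{\orsize}{\mathit{or}}
\newcommand{\con}{\mathrm{con}}

\title{A Lower Bound on 1-Block Sensitivity in Terms of 0-Block Sensitivity and 0-Sensitivity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\begin{document}

\maketitle

\begin{abstract}
Ambainis and Pr\=usis proved that every Boolean function satisfies
$C_1(f)\geq \frac{3}{2}\frac{bs_0(f)}{s_0(f)}-\frac12$. They conjectured that the certificate complexity $C_1$ can be replaced, asymptotically, by the sensitivity $s_1$. This was disproved in 2026.

We show that $C_1$ can be replaced by block sensitivity, which may be quadratically smaller: $bs_1(f)>\frac{bs_0(f)}{e\, s_0(f)}$. This is tight up to a constant factor and improves the previous bound on $bs_1(f)$ by a factor of order $s_0(f)$. With another constant, $s_0(f)$ can also be replaced by the size of the largest OR subfunction of $f$. We then show that the bound of Ambainis and Pr\=usis holds for fractional block sensitivity with the same optimal leading constant: $C_1(f)>\frac32\frac{fbs_0(f)}{s_0(f)}-1$. Finally, we determine the smallest possible $C_1(f)$ exactly when $s_0(f)$ divides $bs_0(f)$.
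\end{abstract}

\section{Introduction}

The exact relation between the sensitivity $s(f)$ and the block sensitivity $bs(f)$ of a Boolean function is still unknown. Huang \cite{H} proved that $bs(f)\leq s(f)^4$. For a long time the largest known separations were quadratic \cite{R,V,AS}, but a recent preprint by OpenAI \cite{O} constructs functions with $bs(f)\geq s(f)^\alpha$ for a constant $\alpha>2$.

Quadratic bounds do hold if one of the two sensitivity factors is replaced by a larger measure. To state them, one treats the inputs with $f(x)=0$ and $f(x)=1$ separately. On the inputs with $f(x)=z$, sensitivity, block sensitivity, fractional block sensitivity and certificate complexity form a chain
\begin{equation}\label{eq:chain}
s_z(f)\leq bs_z(f)\leq fbs_z(f)\leq C_z(f).
\end{equation}
We ask for which measures $M$ and $N$ in this chain $N_1(f)=\Omega(M_0(f)/s_0(f))$ holds. A smaller $N$ or a larger $M$ gives a stronger statement. The following is known.
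\begin{enumerate}
\item
The bound holds for $M=bs$ and $N=C$. Kenyon and Kutin \cite{KK} proved $C_1(f)\geq \frac{bs_0(f)}{2s_0(f)}$, and Ambainis and Pr\=usis \cite{AP} obtained the optimal leading constant:
\begin{equation}\label{eq:AP}
C_1(f)\geq \frac32\,\frac{bs_0(f)}{s_0(f)}-\frac12 .
\end{equation}
\item
It fails for $M=bs$ and $N=s$, by the superquadratic separation \cite{O}. This refutes the conjecture made in \cite{AP}.
\item
It fails for $M=N=C$. Ben-David, Hatami and Tal \cite{BHT} construct a family of functions with $s_0(f)=1$ and $C_0(f)=\Omega(C_1(f)^{1.22})$.
\item
For $M=N=bs$, the best bound of this form that we know of comes from (\ref{eq:AP}) and Nisan's inequality $C_1(f)\leq s_0(f)\,bs_1(f)$ \cite{N}. It is only $bs_1(f)=\Omega(bs_0(f)/s_0(f)^2)$.
\item
For $M=fbs$, the closest result is that $fbs(f)$ is less than twice the one-sided \emph{unambiguous} certificate complexity \cite{BHT}.
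\end{enumerate}

Our main result (Theorem \ref{thm:main}) is that the bound holds for $M=N=bs$:
\[ bs_1(f)>\frac1e\,\frac{bs_0(f)}{s_0(f)} . \]
This is tight up to the constant, and by item 2, $bs_1$ is the smallest measure in (\ref{eq:chain}) for which such a bound is true. There are functions for which it gives the correct order $r^2$ of $bs_0(f)$ while (\ref{eq:AP}) gives only $r^3$.

We also strengthen (\ref{eq:AP}) in its other two measures. Let $\orsize(f)\leq s_0(f)$ be the largest number of literals in an OR that is a restriction of $f$. Theorems \ref{thm:or}, \ref{thm:fbs} and \ref{thm:cert} state that
\[ bs_1(f)\geq\frac14\,\frac{bs_0(f)}{\orsize(f)},\qquad
fbs_1(f)\geq\frac12\,\frac{fbs_0(f)}{\orsize(f)},\qquad
C_1(f)>\frac32\,\frac{fbs_0(f)}{s_0(f)}-1 . \]
The first two bounds are tight up to a constant factor and the third up to an additive constant. A small refinement of the count in \cite{AP} also closes the additive gap in (\ref{eq:AP}) when $s_0(f)$ divides $bs_0(f)$ (Theorem \ref{thm:exact}).

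We do not determine the best constant in the main result, which lies between $1/e$ and $3/2$. We also leave one pair of measures undecided, namely $M=fbs$ and $N=bs$.

\section{Preliminaries}

Throughout, $f:\{0,1\}^n\to\{0,1\}$ is a total non-constant function, and $x$ is a \emph{$z$-input} if $f(x)=z$. We identify an input with the set of positions where it equals 1, and write $0$ for the all-zero input. Flipping the positions of $S\subseteq[n]$ in $x$ gives the input $x^S$. See \cite{BW} for a survey of the classical measures and \cite{GSS,T} for the fractional ones.

\begin{definition}
A set $B\subseteq[n]$ is a \emph{sensitive block} of $x$ if $f(x^B)\neq f(x)$. A position $p$ is \emph{sensitive} on $x$ if $\{p\}$ is a sensitive block. The number of sensitive positions is $s(f,x)$, and the largest number of pairwise disjoint sensitive blocks is $bs(f,x)$.
\end{definition}

\begin{definition}
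A \emph{fractional packing} at $x$ gives weights $\mu_B\geq0$ to the sensitive blocks of $x$ so that $\sum_{B\ni p}\mu_B\leq 1$ for every position $p$. The largest total weight of a fractional packing is $fbs(f,x)$.
\end{definition}

By linear programming duality, there is a \emph{fractional certificate} of $x$ of total weight $fbs(f,x)$. This is a function $w:[n]\to\mathbb{R}_{\geq0}$ such that $w(B)=\sum_{p\in B}w(p)\geq1$ for every sensitive block $B$ of $x$.

\begin{definition}
A \emph{$z$-certificate} is a partial assignment all of whose extensions are $z$-inputs. Its \emph{length} is the number of positions it assigns. The smallest length of a certificate that $x$ satisfies is $C(f,x)$.
\end{definition}

Two certificates, or an input and a certificate, have a \emph{contradiction} at a position if they assign opposite values to it. We write $\con(c,d)$ for the number of contradictions between $c$ and $d$. Two certificates \emph{overlap} at a position if they assign the same value to it.

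For $M\in\{s,bs,fbs,C\}$, we let $M_z(f)$ be the maximum of $M(f,x)$ over the $z$-inputs, and $M(f)=\max\{M_0(f),M_1(f)\}$.

\begin{definition}
The \emph{OR size} $\orsize(f)$ is the largest dimension of a subcube that contains exactly one 0-input.
\end{definition}

On such a subcube $f$ is an OR of literals. Hence $\orsize(f)\leq s_0(f)$ and $\orsize(f)\leq\deg_2(f)$, where $\deg_2(f)$ is the degree of $f$ over $\mathbb{F}_2$.

We use two normalizations. Negating variables changes none of these measures, so any chosen 0-input can be moved to $0$. Also, the blocks of an optimal packing, disjoint or fractional, can be taken to be minimal under inclusion. If $B$ is a minimal sensitive block of $x$, then every position of $B$ is sensitive on $x^B$.

\section{Background}

{\bf Question:} How small can $bs_1(f)$ be if $s_0(f)=m$ and $bs_0(f)=k$?

The first example shows that it can be about $\frac{3k}{2m}$.

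{\bf Example 1.} For every $r\geq1$, Ambainis and Sun \cite{AS} construct a function with $s_0=1$, $bs_0=r$ and $s_1=C_1=\lfloor 3r/2\rfloor+1$. It is defined by $r$ certificates, every two of which have at least three contradictions. As in \cite{AP}, let $g_{m,r}$ be the OR of $m$ copies of it on disjoint sets of variables. Then
\[ s_0(g_{m,r})=m,\qquad bs_0(g_{m,r})=mr,\qquad bs_1(g_{m,r})=C_1(g_{m,r})=\lfloor 3r/2\rfloor+1 . \]

In this example $bs_1$ and $C_1$ are equal. The next one shows that a bound in terms of $C_1$ can lose a polynomial factor.

{\bf Example 2.} Gilmer, Saks and Srinivasan \cite{GSS} give an infinite family of functions $h$ with $C(h)=\Omega(bs(h)^2)$. Negating $h$ if necessary, assume that $C(h)=C_1(h)$. Let $r=bs(h)$ and $f=h\vee g_{r,r}$, on disjoint sets of variables. Then
\[ s_0(f)=\Theta(r),\quad bs_1(f)=\Theta(r),\quad bs_0(f)=\Theta(r^2),\quad C_1(f)=\Omega(r^2). \]
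Here $s_0(f)C_1(f)=\Omega(r^3)$, while $s_0(f)bs_1(f)$ has the same order as $bs_0(f)$.

The last example shows that our bounds in terms of $\orsize(f)$ are tight up to a constant factor even when $\orsize(f)$ is much smaller than $s_0(f)$.

{\bf Example 3.} Let $f$ be the OR of $m$ parities on disjoint sets of $r$ variables. Then $\orsize(f)=\deg_2(f)=m$, $bs_1(f)=fbs_1(f)=r$ and $s_0(f)=bs_0(f)=fbs_0(f)=mr$.

\section{Relation between $bs_1(f)$ and $bs_0(f)$}

\subsection{Bound in Terms of Sensitivity}

\begin{theorem}\label{thm:main}
Every non-constant Boolean function $f$ satisfies
\begin{equation}\label{eq:main}
bs_1(f)>\frac1e\,\frac{bs_0(f)}{s_0(f)} .
\end{equation}
\end{theorem}

We build a 0-input one block at a time, and each step tries to create a new sensitive position. Instead of protecting these positions by certificates, we use block sensitivity to show that a random step is unlikely to destroy them. The random choice of blocks and the constant $e$ go back to the bound of Kenyon and Kutin \cite{KK} for blocks of bounded size. Here the blocks may have any size.

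\begin{proof}
We first prove a statement about an arbitrary distribution of blocks.

\begin{lemma}\label{lem:random}
Let $A$ be a random sensitive block of a 0-input $x$, and let $\gamma>0$. Suppose that, for every 1-input $y$, the probability that $A$ contains a sensitive block of $y$ is at most $\gamma$. Then $s_0(f)>\frac1{e\gamma}$.
\end{lemma}

\begin{proof}
Since $s_0(f)\geq1$, we may assume that $\gamma<1$. Let $t=\lfloor1/\gamma\rfloor$, and let $A_1,\ldots,A_t$ be independent copies of $A$. We define 0-inputs $x_0=x$ and $x_i=x_{i-1}^{T_i}$, where $T_i\subseteq A_i$ is chosen as follows.
\begin{itemize}
\item
If $f(x_{i-1}^{A_i})=0$, then $T_i=\emptyset$.
\item
Otherwise, choose by a fixed rule a minimal sensitive block $S_i\subseteq A_i$ of $x_{i-1}$ and a position $p_i\in S_i$. Let $T_i=S_i\setminus\{p_i\}$. Then $f(x_i)=0$ and $f(x_i^{\{p_i\}})=1$.
\end{itemize}

Fix $j\in[t]$. Alongside the $x_i$ we follow a sequence of 1-inputs that starts with $y_0=x^{A_j}$. For $i=1,\ldots,t$, we proceed as follows.
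\begin{itemize}
\item
If $i\neq j$ and $A_i$ contains a sensitive block of $y_{i-1}$, the sequence stops.
\item
If $i\neq j$ and $A_i$ contains no such block, let $y_i=y_{i-1}^{T_i}$. This is a 1-input because $T_i\subseteq A_i$.
\item
If $i=j$, then $y_{j-1}=x_{j-1}^{A_j}$ is a 1-input, so $p_j$ is defined. Let $y_j=x_j^{\{p_j\}}$.
\end{itemize}
We say that $j$ \emph{survives} if the sequence reaches $y_t$. In that case $y_i=x_i^{\{p_j\}}$ for all $i\geq j$, so $p_j$ is sensitive on $x_t$.

Different surviving indices give different positions. Indeed, suppose that $j<j'$ both survive. In the sequence for $j$, the set $\{p_j\}$ is a sensitive block of $y_{j'-1}$. That sequence does not stop at step $j'$, so $p_j\notin A_{j'}$. On the other hand, $p_{j'}\in A_{j'}$.

To estimate the probability that $j$ survives, reveal $A_j$ first and then the other blocks in order. For $i\neq j$, the input $y_{i-1}$ is determined before $A_i$ is revealed. Hence the conditional probability of stopping at step $i$ is at most $\gamma$, and $j$ survives with probability at least $(1-\gamma)^{t-1}$. Therefore
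\[ s_0(f)\geq \mathbb{E}\,s(f,x_t)\geq t(1-\gamma)^{t-1}. \]
We have $\frac1{t+1}<\gamma\leq\frac1t$, and $u(1-u)^{t-1}$ is increasing on $[0,\frac1t]$. Thus
\[ \gamma\, s_0(f)\geq t\gamma(1-\gamma)^{t-1}\geq\Bigl(\frac{t}{t+1}\Bigr)^t>\frac1e , \]
as required.
\qed
\end{proof}

Now take a 0-input with $k=bs_0(f)$ disjoint sensitive blocks, and let $A$ be a uniformly random one of them. By disjointness, at most $bs_1(f)$ of these blocks contain a sensitive block of a given 1-input. Lemma \ref{lem:random} with $\gamma=bs_1(f)/k$ gives (\ref{eq:main}).
\qed
\end{proof}

Applying the theorem to $f$ and to its negation, we obtain

\begin{corollary}
$bs(f)<e\,s(f)\min\{bs_0(f),bs_1(f)\}$. In particular, if $bs(f)\geq s(f)^\alpha$, then both $bs_0(f)$ and $bs_1(f)$ exceed $s(f)^{\alpha-1}/e$.
\end{corollary}

\subsection{Bound in Terms of OR Size}

With a slightly worse constant, we can find a whole OR subfunction.

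\begin{theorem}\label{thm:or}
Every non-constant Boolean function $f$ satisfies
\[ bs_1(f)\geq\frac14\,\frac{bs_0(f)}{\orsize(f)} . \]
\end{theorem}

Suppose that $f(0)=0$. We call a family $H$ of sensitive blocks of $0$ \emph{free} if its blocks are pairwise disjoint and, for every $B\in H$, the union of the other blocks of $H$ contains no sensitive block of $0^B$.

\begin{lemma}\label{lem:free}
A free family has at most $\orsize(f)$ blocks.
\end{lemma}

\begin{proof}
Let $U$ be the union of a free family $H$. Every input $x\subseteq U$ that contains a block of $H$ is a 1-input. Choose a 0-input $x\subseteq U$ that is maximal under inclusion; one exists because $f(0)=0$. It misses a position of every block, so $|U\setminus x|\geq|H|$. It is also the only 0-input in the subcube $\{x'\mid x\subseteq x'\subseteq U\}$.
\qed
\end{proof}

\begin{proof}[of Theorem \ref{thm:or}]
Let $0$ be a 0-input with $k=bs_0(f)$ disjoint sensitive blocks, and let $b=bs_1(f)$. Colour these blocks independently and uniformly with $2b$ colours. Call a block $B$ \emph{good} if the union of the other blocks of its colour contains no sensitive block of $0^B$.

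Fix the colours of all blocks except $B$. The unions of the $2b$ colour classes are disjoint, so at most $b$ of them contain a sensitive block of $0^B$. Hence $B$ is good with probability at least $\frac12$. Some colouring therefore has at least $k/2$ good blocks, and at least $\frac{k}{4b}$ of them have the same colour. These form a free family, and Lemma \ref{lem:free} applies.
\qed
\end{proof}

Since $f$ and its negation have the same degree over $\mathbb{F}_2$, we obtain

\begin{corollary}
The measures $bs_0(f)$ and $bs_1(f)$ differ by a factor of at most $4\deg_2(f)$.
\end{corollary}

\section{Relations between $fbs_1(f)$, $C_1(f)$ and $fbs_0(f)$}

The proof of (\ref{eq:AP}) in \cite{AP} repeatedly removes a small set of certificates that has many contradictions with each remaining one. We use a continuous form of this argument, in the spirit of the weighted Tur\'an theorem of Motzkin and Straus \cite{MS}.

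Let $W$ be a symmetric matrix indexed by a finite set $\mathcal C$. For $H\subseteq\mathcal C$ and a non-negative vector $\nu$ indexed by $\mathcal C$, we write
\[ W(c,H)=\sum_{d\in H}W(c,d),\qquad |\nu|=\sum_c\nu_c,\qquad Q(\nu)=\sum_{c,d}\nu_c\nu_dW(c,d). \]
The sums include the diagonal terms $W(c,c)$.

\begin{lemma}\label{lem:peel}
Let $\mu$ be a non-negative vector and $\varphi$ a non-negative continuous function. Suppose that every non-empty $\mathcal A\subseteq\mathcal C$ has a non-empty subset $H$ with $|H|\leq m$ such that
\[ \sum_{c\in\mathcal A}\nu_c\,W(c,H)\geq\varphi(|\nu|) \]
for all $\nu$ that are supported on $\mathcal A$ and satisfy $0\leq\nu\leq\mu$. Then
\[ Q(\mu)\geq\frac2m\int_0^{|\mu|}\varphi(t)\,dt . \]
\end{lemma}

\begin{proof}
Start with $\nu=\mu$. Let $\mathcal A$ be the support of $\nu$, and take the corresponding set $H$. Decrease all coordinates in $H$ at unit speed until one of them becomes zero. During this time, $|\nu|$ decreases at speed $|H|\leq m$, and $Q(\nu)$ decreases at speed $2\sum_c\nu_cW(c,H)\geq2\varphi(|\nu|)$. So if $|\nu|$ goes from $t_1$ down to $t_0$, then $Q(\nu)$ drops by at least $\frac2m\int_{t_0}^{t_1}\varphi(t)\,dt$.

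Repeat with the new support. After finitely many rounds $\nu=0$, and adding the drops proves the lemma.
\qed
\end{proof}

\subsection{Fractional Certificates}

\begin{theorem}\label{thm:fbs}
Every non-constant Boolean function $f$ satisfies
\[ fbs_1(f)\geq\frac12\,\frac{fbs_0(f)}{\orsize(f)}\geq\frac12\,\frac{fbs_0(f)}{s_0(f)} . \]
\end{theorem}

\begin{proof}
Let $f(0)=0$, and let $\mu$ be a fractional packing at $0$ of weight $k=fbs_0(f)$ whose support $\mathcal C$ consists of minimal blocks. For $B\in\mathcal C$, let $w_B$ be a fractional certificate of $0^B$ of weight at most $fbs_1(f)$. Since $B$ is minimal, $w_B(p)\geq1$ for all $p\in B$. Define
\[ W(B,B')=w_B(B')+w_{B'}(B). \]
The packing constraints give
\begin{equation}\label{eq:Qfbs}
Q(\mu)=2\sum_B\mu_B\sum_p w_B(p)\sum_{B'\ni p}\mu_{B'}\leq 2k\,fbs_1(f).
\end{equation}

Given a non-empty $\mathcal A\subseteq\mathcal C$, let $H$ be a smallest subset of $\mathcal A$ that maximizes
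\[ |H|-\sum_{\{B,B'\}\subseteq H,\ B\neq B'}W(B,B'). \]
It is non-empty, because a single block has value 1. Adding a block does not increase the value, so $W(B,H)\geq1$ for $B\in\mathcal A\setminus H$. The same holds for $B\in H$, since $W(B,B)\geq2$.

Removing a block strictly decreases the value, so $W(B,H\setminus\{B\})<1$ for $B\in H$. The union of the other blocks of $H$ thus has $w_B$-weight less than 1. It is therefore disjoint from $B$ and contains no sensitive block of $0^B$. So $H$ is free, and $|H|\leq\orsize(f)$ by Lemma \ref{lem:free}.

Lemma \ref{lem:peel} with $\varphi(t)=t$ now gives $Q(\mu)\geq k^2/\orsize(f)$. Together with (\ref{eq:Qfbs}), this proves the theorem.
\qed
\end{proof}

\subsection{Ordinary Certificates}\label{sec:cert}

For ordinary certificates we obtain the optimal leading constant.

\begin{theorem}\label{thm:cert}
Every non-constant Boolean function $f$ satisfies
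\[ C_1(f)\geq\frac32\,\frac{fbs_0(f)}{s_0(f)}-1+\frac12\,\frac{s_0(f)}{fbs_0(f)} . \]
\end{theorem}

\begin{proof}
Let $m=s_0(f)$ and $k=fbs_0(f)$, so that $k\geq m$. As before, let $f(0)=0$ and let $\mu$ be a fractional packing at $0$ of weight $k$ that uses only minimal blocks.

For each block $B$ in its support, choose a certificate $c$ of $0^B$ of length at most $C_1(f)$. All positions of $B$ are sensitive on $0^B$, so $c$ assigns 1 exactly to the positions of $B$. We write $B_c=B$ and $\mu_c=\mu_B$, and we let $Z_c$ be the set of positions to which $c$ assigns 0. Let $\mathcal C$ be the set of chosen certificates.

The blocks may now intersect, so we count their common positions as well as the contradictions:
\[ W(c,d)=\con(c,d)+2|B_c\cap B_d|=|(B_c\cup Z_c)\cap B_d|+|(B_d\cup Z_d)\cap B_c| . \]
The packing constraints give
\begin{equation}\label{eq:Qcert}
Q(\mu)=2\sum_c\mu_c\sum_{p\in B_c\cup Z_c}\ \sum_{d:\,p\in B_d}\mu_d\leq2k\,C_1(f).
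\end{equation}
The following lemma is proved in Section \ref{sec:few}.

\begin{lemma}\label{lem:dominate}
Let $\mathcal A\subseteq\mathcal C$ be non-empty.
\begin{enumerate}
\item[(a)]
There is a non-empty $H_0\subseteq\mathcal A$ with $|H_0|\leq m$ such that every $d\in\mathcal A$ whose block is disjoint from all blocks of $H_0$ has at least 3 contradictions with $H_0$ in total.
\item[(b)]
There are a non-empty $H\subseteq\mathcal A$ with $|H|\leq m$ and a set $E$ of at most $m$ positions with the following property. Every $d\in\mathcal A$ has $W(d,H)\geq2$, and $W(d,H)\geq3$ if $B_d\cap E=\emptyset$.
\end{enumerate}
\end{lemma}

Take $H$ and $E$ from part (b), and let $0\leq\nu\leq\mu$ be supported on $\mathcal A$. By the packing constraints, the certificates whose blocks meet $E$ have total $\nu$-weight at most $m$. Hence
\[ \sum_{d\in\mathcal A}\nu_d\,W(d,H)\geq3|\nu|-\min\{|\nu|,m\}. \]
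Lemma \ref{lem:peel} gives
\[ Q(\mu)\geq\frac2m\int_0^k\bigl(3t-\min\{t,m\}\bigr)\,dt=\frac{3k^2}{m}-2k+m . \]
Comparing this with (\ref{eq:Qcert}) and dividing by $2k$ proves the theorem.
\qed
\end{proof}

For disjoint blocks the additive term can be improved. The count of zeros below is that of \cite{AP}. The gain comes from counting the ones more carefully.

\begin{theorem}\label{thm:exact}
Let $f$ be non-constant and $r=bs_0(f)/s_0(f)$. Then
\begin{equation}\label{eq:exact}
C_1(f)\geq\frac32r+\frac12-\frac1r .
\end{equation}
For positive integers $m$ and $r$, the minimum of $C_1(f)$ over the functions with $s_0(f)=m$ and $bs_0(f)=mr$ is $1$ if $r=1$, is $3$ if $r=2$, and is $\lfloor3r/2\rfloor+1$ if $r\geq3$.
\end{theorem}

\begin{proof}
Let $m=s_0(f)$, and let $0$ be a 0-input with $k=bs_0(f)$ disjoint minimal sensitive blocks. Choose their certificates as in the previous proof. Lemma \ref{lem:dominate}, whose proof does not use the weights $\mu$, applies to them.

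Repeatedly remove the set $H_0$ given by part (a). After $i$ rounds at least $k-im$ certificates remain, and each has at least 3 contradictions with the set just removed. Write $k=qm+a$ with $0\leq a<m$. The total number of contradictions is at least
\[ 3\sum_{i=1}^q(k-im)=\frac32k(r-1)+\frac{3a(m-a)}{2m}\geq\frac32k(r-1). \]
The blocks are disjoint, so a zero of a certificate takes part in at most one contradiction. Thus $\sum_c|Z_c|\geq\frac32k(r-1)$.

A block of size 1 is a sensitive position of $0$, so there are at most $m$ such blocks. Thus $\sum_c|B_c|\geq2k-m$. Adding the two bounds and dividing by $k$ gives (\ref{eq:exact}).

For integer $r$, rounding (\ref{eq:exact}) up gives the stated values. For $r=1$ the value is attained by the OR of $m$ variables, and for $r\geq3$ by $g_{m,r}$. For $r=2$, take the OR of $m$ copies of the function whose only 1-inputs are $110$ and $001$, as in Virza's construction \cite{V}. Each copy has $s_0=1$, $bs_0=2$ and $C_1=3$.
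\qed
\end{proof}

\section{Certificates with Few Contradictions}\label{sec:few}

It remains to prove Lemma \ref{lem:dominate}.

\subsection{Finding a Sensitive Input}

The next lemma extends Lemma 3 of \cite{AP}, in which the certificates are minimal and overlap only in zeros. That lemma is proved by induction, with a case for each type of component of the contradiction graph. We instead choose a 0-input closest to a suitable point.

\begin{lemma}\label{lem:sens}
Let $H$ be a set of 1-certificates, each of which has at most 2 contradictions with the others in total. Suppose that there is a 0-input $y$ such that, wherever two certificates of $H$ overlap, $y$ agrees with them. Then $|H|\leq s_0(f)$.
\end{lemma}

\begin{proof}
Let $F$ be the set of positions at which two certificates of $H$ overlap. Call a position \emph{contested} if the certificates of $H$ assign both values to it. We form a multigraph on $H$ with one edge for each contested position $p$.
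\begin{itemize}
\item
If $p\notin F$, then exactly two certificates assign $p$. The edge joins them.
\item
If $p\in F$, then at least two certificates assign it the value $y_p$. By the assumption on $y$, exactly one assigns it the value $1-y_p$. The edge is a loop at this certificate, which has at least two contradictions at $p$.
\end{itemize}
Counting loops twice, every vertex has degree at most 2. The components are therefore paths and cycles, including cycles of length 1 or 2. So we can give each edge to one of its endpoints in such a way that no certificate receives two edges.

Define an input $z$ as follows. At a contested position, $z$ contradicts the certificate that received it, and so agrees with every other certificate that assigns it. At any other position, $z$ takes the value assigned by the certificates, or 0 if there is none. Then $z$ has at most one contradiction with each certificate, and $z$ agrees with $y$ on $F$.

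Among the 0-inputs that agree with $y$ on $F$, let $x$ be closest to $z$ in Hamming distance. Every position at which $x$ and $z$ differ is sensitive on $x$: it lies outside $F$, and flipping it moves $x$ closer to $z$.

Let $c\in H$. Since $f(x)=0$, the input $x$ contradicts $c$ somewhere. We claim that it does so at a sensitive position $p_c$. This is clear if $x$ contradicts $c$ at a position where $x$ and $z$ differ. Otherwise, every contradiction between $x$ and $c$ is also one between $z$ and $c$. Then there is exactly one, and flipping it gives an input that satisfies $c$.

Finally, suppose that $p_c=p_d=p$ for $c\neq d$. Then $c$ and $d$ both assign the value $1-x_p$ to $p$. Hence $p\in F$ and $y_p=1-x_p$, contrary to the choice of $x$. So $x$ has at least $|H|$ sensitive positions.
\qed
\end{proof}

\subsection{Choosing the Certificates}

We use the notation of Section \ref{sec:cert}. In particular, $f(0)=0$ and $m=s_0(f)$.

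\subsubsection{Disjoint Blocks.}

For part (a) of Lemma \ref{lem:dominate}, we use an extremal choice of the kind found in Lov\'asz's decomposition theorem \cite{L}. Among the subsets of $\mathcal A$ whose blocks are pairwise disjoint, let $H_0$ maximize
\[ \frac52|H_0|-\sum_{\{c,d\}\subseteq H_0}\con(c,d). \]
It is non-empty, because a single certificate has positive value.

Removing a certificate does not increase the value, so each member of $H_0$ has at most 2 contradictions with the others. The members overlap only in zeros, so Lemma \ref{lem:sens} with $y=0$ gives $|H_0|\leq m$.

Adding a certificate whose block is disjoint from those of $H_0$ does not increase the value either. So every such certificate has at least 3 contradictions with $H_0$. This proves (a).

\subsubsection{Intersecting Blocks.}

For part (b), we start with $H=H_0$ and $y=0$. We enlarge both while keeping three properties:
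\begin{enumerate}
\item[(i)]
each member of $H$ has at most 2 contradictions with the others;
\item[(ii)]
$y$ is a 0-input, and its ones are exactly the positions that lie in two or more blocks of $H$;
\item[(iii)]
no member of $H$ assigns 0 to a position where $y$ is 1.
\end{enumerate}

Call $d\in\mathcal A$ \emph{light} if $W(d,H)\leq2$. Since $H_0\subseteq H$, part (a) shows that the block of a light certificate $d$ meets a block of $H$. It follows that $W(d,H)=2$, that $d$ has no contradictions with $H$, and that $\sum_{c\in H}|B_c\cap B_d|=1$. Let $p(d)$ be the one position counted by this sum. By (ii), $y$ is 0 at $p(d)$.

As long as there is a light $d\notin H$ with $f(y^{\{p(d)\}})=0$, we add $d$ to $H$ and flip the position $p(d)$ of $y$. This preserves (i) and (ii). It also preserves (iii), because $d$ has no contradictions with the old members. None of them assigns 0 to $p(d)\in B_d$, and $d$ assigns 0 to no position of their blocks.

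When the process ends, $H$ and $y$ satisfy the assumptions of Lemma \ref{lem:sens}, so $|H|\leq m$. Let $E$ be the set of sensitive positions of $y$. Since $y$ is a 0-input, $|E|\leq m$.

We have seen that $W(d,H)\geq2$ for all $d\in\mathcal A$, so it suffices to show that $p(d)\in E$ for every light $d$. If $d\notin H$, this holds because the process has ended. If $d\in H$, then the sum $\sum_{c\in H}|B_c\cap B_d|=1$ includes the term $|B_d|$, so $B_d=\{p(d)\}$. By (iii), the input $y^{\{p(d)\}}$ satisfies $d$, and again $p(d)\in E$. This proves (b).
\qed

\section{Conclusions}

We have proved that
\[ bs_0(f)<e\,s_0(f)\,bs_1(f),\qquad fbs_0(f)\leq2\,s_0(f)\,fbs_1(f), \]
\[ fbs_0(f)<\frac23\,s_0(f)\,\bigl(C_1(f)+1\bigr). \]
By Example 1, the first two bounds have the right order and the third has the right leading constant. In particular, the bound $bs_0(f)=O(s_0(f)s_1(f))$, which is false in general \cite{O}, holds whenever $bs_1(f)=O(s_1(f))$. To deduce it from (\ref{eq:AP}), one needs the stronger assumption $C_1(f)=O(s_1(f))$.

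Together with the separations in \cite{BHT,O}, these bounds decide whether $M_0(f)=O(s_0(f)N_1(f))$ for every pair of measures in (\ref{eq:chain}) except $M=fbs$, $N=bs$. For that pair, Theorem \ref{thm:cert} and Nisan's inequality give only $fbs_0(f)=O(s_0(f)^2\,bs_1(f))$.

A natural common strengthening of the three bounds would be
\[ bs_1(f)\geq\frac32\,\frac{fbs_0(f)}{s_0(f)}-O(1). \]
We have neither proved nor disproved it. Two weaker questions also remain open: whether it holds with some positive constant in place of $\frac32$, and whether it holds with $bs_0(f)$ in place of $fbs_0(f)$.

\end{document}
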